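\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eb}{\mathbf e}
\newcommand{\hb}{\mathbf h}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\xb}{\mathbf x}
\newcommand{\zb}{\mathbf z}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the unboundedness of Markov complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric ideals, Markov complexity, Graver basis, Lawrence liftings}
\subjclass{13P10, 05E40, 15B36, 62R01}

\begin{abstract}
Onn, Thoma and Vladoiu proved that there is no bound on the Markov complexity of integer $m\times n$ matrices of rank $d$ when $n\geq 4$ and $1\leq d\leq n-2$. We derive every case of their theorem from one elementary fact: a certain stock of coins, of values $s$, $s+1$, $b$ and $b+1$, pays $s+2$ prescribed amounts in exactly two ways. The proof uses only the definition of a Markov basis.
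\end{abstract}

\maketitle

\section{Introduction}

Let $A\in\ZZ^{m\times n}$ have rank $d\geq 1$. For $r\geq 2$, its $r$--th \emph{Lawrence lifting} is the matrix
\[
A^{(r)}=\begin{pmatrix}
A & & \\
 & \ddots & \\
 & & A\\
I_n & \cdots & I_n
\end{pmatrix}\in\ZZ^{(rm+n)\times rn}.
\]
We write vectors of $\ZZ^{rn}$ as $r\times n$ tables, so that $A^{(r)}$ records the image under $A$ of each row of a table, together with its column sums. The \emph{type} of a table counts its nonzero rows. The \emph{Markov complexity} $m(A)$ is the maximum of the types that occur in minimal Markov bases of the matrices $A^{(r)}$, $r\geq 2$.

This invariant comes from the study of contingency tables in Algebraic Statistics. Following work of Aoki and Takemura \cite{AT}, Santos and Sturmfels \cite{SS} showed that it is finite for every $A$. One may then ask whether it is bounded in terms of the size and rank of $A$. It is at most two when $d\geq n-1$, see \cite[Section 1]{OTV}, and at most three for $1\times 3$ matrices with positive entries, see \cite{CTV}. On the other hand, Kosta and Thoma \cite{KT} showed that it is unbounded for $1\times n$ matrices with $n\geq 4$. The main theorem of Onn, Thoma and Vladoiu \cite[Theorem 6.1]{OTV} extends this to all $n\geq 4$ and $d\leq n-2$.

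Their proof combines four results. Two of them treat the families
\[
\begin{pmatrix}1& t& t^2-t& t^2-1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&1&t-1&t\\ 1&1&1&1\end{pmatrix},
\]
each by its own case analysis of semiconformal decompositions, see \cite[Theorem 4.1]{KT} and \cite[Theorem 5.1]{OTV}. The third is an elimination theorem \cite[Theorem 2.4]{KT}, which adds columns. The fourth \cite[Theorem 3.6]{OTV} raises the rank by means of the bouquet algebra of \cite{PTV}. The analysis of the second family can be shortened by a known criterion for tables with indispensable rows, see \cite[Theorem 3.11]{HS} and \cite[Proposition 2.2]{KOT}, but the table used for the first family does not satisfy its hypothesis.

In this note we replace the four results by Lemma~\ref{coins}, which exhibits a fiber with two elements for a Lawrence lifting of $(s\ \ s+1\ \ b\ \ b+1)$. The fiber is chosen so that the first row of any table in it uses up an entire column sum, after which each of the other rows is forced. Since the lemma needs only one row of $A$, we are free to add further rows that do not distinguish the two tables. Thus the same fiber serves for every size and rank, which gives Theorem~\ref{main}. The corresponding statement for Graver complexity is Corollary~\ref{graver}. The upper bound \cite[Theorem 7.2]{OTV}, in terms of $n$ and the entries of $A$, is a separate result and is not treated here.

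Several ideas are taken from the earlier work. The plan of finding one indispensable table of large type is that of \cite{KT} and \cite{OTV}. So is the shape of that table, which up to sign consists of many copies of $(1,-1,-1,1)$ and two rows that balance them. Padding with zero columns is the idea behind \cite[Theorem 2.4]{KT}. Our contribution is the choice of the matrix and of the two balancing rows, and the direct argument that this choice permits.

\section{Preliminaries}

Let $B$ be an integer matrix with $N$ columns. The \emph{fiber} of $\xb\in\NN^N$ is the set $\{\zb\in\NN^N: B\zb=B\xb\}$. A finite set $\mathcal M\subseteq\Ker_{\ZZ}(B)$ is a \emph{Markov basis} of $B$ if any two points of a fiber are joined by a path that stays in the fiber and has all its steps in $\pm\mathcal M$. Markov bases exist, since they correspond to finite binomial generating sets of the toric ideal $I_B$, see \cite[Theorem 3.1]{DS}. Those that are minimal under inclusion are called \emph{minimal}. A vector that lies, up to sign, in every Markov basis is called \emph{indispensable}.

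For $B=A^{(r)}$, two tables in $\NN^{r\times n}$ lie in the same fiber exactly when they have the same column sums and corresponding rows have the same image under $A$. We use the following standard observation, see for instance \cite{CKT}.

\begin{Proposition}\label{two}
If a fiber of $A^{(r)}$ consists of two tables $X$ and $Y$ that differ in every row, then $X-Y$ is indispensable and $m(A)\geq r$.
\end{Proposition}

\begin{proof}
A path from $Y$ to $X$ inside $\{X,Y\}$ must use the step $X-Y$, which has type $r$.
\end{proof}

\section{The family of matrices $A_s$}

For an integer $s\geq 2$, put $b=s(s+1)+1$ and
\[
A_s=\begin{pmatrix} s & s+1 & b & b+1\end{pmatrix}.
\]
Consider the following $(s+2)\times 4$ tables, each of which has $s$ equal middle rows:
\[
X=\begin{pmatrix}
s+1&0&0&0\\
0&1&1&0\\
\vdots&\vdots&\vdots&\vdots\\
0&1&1&0\\
0&0&0&s
\end{pmatrix},
\qquad
Y=\begin{pmatrix}
0&s&0&0\\
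1&0&0&1\\
\vdots&\vdots&\vdots&\vdots\\
1&0&0&1\\
1&0&s&0
\end{pmatrix}.
\]
Both have column sums $(s+1,s,s,s)$. In both, $A_s$ sends the first row to $s(s+1)$, each middle row to $b+s+1$, and the last row to $s(b+1)$. Hence they lie in the same fiber.

\begin{Lemma}\label{coins}
The set $\{X,Y\}$ is a fiber of $A_s^{(s+2)}$.
\end{Lemma}

\begin{proof}
Take any table in the fiber of $X$. Read its rows as payments in \emph{small} coins of values $s,s+1$ and \emph{large} coins of values $b,b+1$. The column sums $(s+1,s,s,s)$ give the stock of coins.

The first row pays $s(s+1)<b$, so it uses only small coins. As $s$ and $s+1$ are coprime, it is $(s+1,0,0,0)$ or $(0,s,0,0)$. Either way it takes the whole stock of one kind of small coin. The small coins left over therefore have a single value $c\in\{s,s+1\}$, and together they are worth $s(s+1)<b$.

A middle row pays $b+s+1$, which lies strictly between $b$ and $2b$, so it uses exactly one large coin. The balance, $s$ or $s+1$, is paid in coins of value $c$. Since $c\geq 2$ cannot divide both of these numbers, the balance equals $c$. So every middle row is $(0,1,1,0)$ if $c=s+1$, and $(1,0,0,1)$ if $c=s$.

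The last row takes the remaining coins. Hence the table is $X$ or $Y$.
\end{proof}

\begin{Example}
For $s=2$ we have $A_2=(2\ \ 3\ \ 7\ \ 8)$. The coins $2,2,2,3,3,7,7,8,8$ pay the amounts $6,10,10,16$ only as
\[
(2+2+2,\ \ 3+7,\ \ 3+7,\ \ 8+8)\quad\text{or}\quad(3+3,\ \ 2+8,\ \ 2+8,\ \ 2+7+7).
\]
\end{Example}

\section{Markov complexity of $m\times n$ matrices}

We now prove \cite[Theorem 6.1]{OTV}. The unit vectors of $\ZZ^n$ are denoted by $\eb_1,\ldots,\eb_n$.

\begin{Theorem}\label{main}
Let $n\geq 4$, $1\leq d\leq n-2$ and $m\geq d$. For every $s\geq 2$ there is a matrix $A\in\NN^{m\times n}$ of rank $d$ with $m(A)\geq s+2$.
\end{Theorem}

\begin{proof}
Let the rows of $A$ be the first $d$ of the $n-2$ vectors
\[
\hb=(s,s+1,b,b+1,1,\ldots,1),\quad \eb_3+\eb_4,\quad \eb_5,\ \ldots,\ \eb_n,
\]
followed by $m-d$ zero rows. This matrix is in echelon form and has rank $d$.

Append $n-4$ zero columns to $X$ and $Y$ to obtain $\bar X$ and $\bar Y$. These tables have the same column sums, and the rows of $\bar X-\bar Y$ are
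\[
(s+1,-s,0,0),\qquad (-1,1,1,-1),\qquad (-1,0,-s,s),
\]
padded with zeros. They are nonzero and orthogonal to every row of $A$. Thus $\bar X$ and $\bar Y$ differ in every row and lie in the same fiber of $A^{(s+2)}$.

Any table in this fiber vanishes in its last $n-4$ columns, because these are nonnegative and have sum zero. Since $\hb$ is a row of $A$, its first four columns form a table in the fiber of Lemma~\ref{coins}. So the table is $\bar X$ or $\bar Y$, and Proposition~\ref{two} gives $m(A)\geq s+2$.
\end{proof}

Write $\vb\sqsubseteq\ub$ if each entry of $\vb$ lies weakly between $0$ and the corresponding entry of $\ub$. The \emph{Graver basis} of a matrix consists of the $\sqsubseteq$-minimal nonzero elements of its integer kernel. The \emph{Graver complexity} $g(A)$ is the maximum type in the Graver bases of the matrices $A^{(r)}$. We also recover \cite[Corollary 6.3]{OTV}.

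\begin{Corollary}\label{graver}
Let $n\geq 3$, $1\leq d\leq n-2$ and $m\geq d$. For every $s\geq 2$ there is a matrix $A\in\NN^{m\times n}$ of rank $d$ with $g(A)\geq s+2$.
\end{Corollary}

\begin{proof}
For $n\geq 4$ take $A$ as above and $\ub=\bar X-\bar Y$. If $\vb\sqsubseteq\ub$ lies in $\Ker_{\ZZ}(A^{(s+2)})$, then $\bar Y+\vb$ is nonnegative, so it belongs to the fiber $\{\bar X,\bar Y\}$. Hence $\vb$ is $\mathbf 0$ or $\ub$, and $\ub$ is in the Graver basis.

The case $n=3$ goes back to \cite[Example 6]{SS}; here is a direct check. Let $A$ be $(1\ \ 1\ \ s)$, followed by $m-1$ zero rows. Let $\ub$ have $s$ rows $(1,-1,0)$ and the two rows $(-s,0,1)$ and $(0,s,-1)$. Each row has two nonzero entries, one of which is $\pm1$. Therefore a kernel element $\vb\sqsubseteq\ub$ arises by multiplying the rows of $\ub$ by numbers $\varepsilon_i\in\{0,1\}$. Its first two column sums give $\varepsilon_1+\cdots+\varepsilon_s=s\varepsilon_{s+1}=s\varepsilon_{s+2}$, so again $\vb$ is $\mathbf 0$ or $\ub$.
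\end{proof}

The closing remarks compare our examples with the earlier ones. They are not needed for the proofs above.

\begin{Remark}
To reach Markov complexity at least $t$, the matrices of \cite{OTV} use entries as large as $t$ if $d=n-2$, and $t^2-1$ otherwise. With $t=s+2$, our largest entry is $b+1=t^2-3t+4$. For $d\geq 2$ we may replace $\hb$ by $\hb-b(\eb_3+\eb_4)$ without changing the kernel, and then the largest entry is $t-1$.
\end{Remark}

\begin{Remark}
Like the monomial curves of \cite{KT}, the curves given by $A_s$ are complete intersections. Indeed, $b=s\cdot s+(s+1)$ and $b+1=(s-1)s+2(s+1)$, so
\[
I_{A_s}=(x_1^{s+1}-x_2^s,\ \ x_3-x_1^sx_2,\ \ x_4-x_1^{s-1}x_2^2).
\]
\end{Remark}

\begin{Remark}
For $d\geq 3$, the coordinates $5,\ldots,d+2$ vanish on the kernel of our matrix $A$. This can be avoided by repeating a coordinate, which is the simplest instance of the bouquet construction used in \cite{OTV}. For $5\leq j\leq d+2$, replace the row $\eb_j$ by $\eb_j-\eb_4$, set the $j$-th entry of $\hb$ to zero, and make the $j$-th column of $\bar X$ and of $\bar Y$ a copy of the fourth. The rank is still $d$. In any table of the new fiber the columns beyond $d+2$ vanish, the first four form $X$ or $Y$, and the others equal the fourth. So $m(A)\geq s+2$ as before. No coordinate now vanishes on all of $\Ker_{\ZZ}(A)$, since this lattice contains the middle rows of $\bar X-\bar Y$ and the vectors $\eb_1-\eb_2+\eb_j$ for $j>d+2$.
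\end{Remark}

\end{document}
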